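\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\title[Reciprocals and relations of theta series modulo 2]{Proof of Monsky's Conjecture at prime level and relations among theta series modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For odd $\ell$, let $[r]=\sum_{n\equiv r\ (\ell)}q^{n^2}\in\F_2[[q]]$. Monsky conjectured that, for $r$ prime to $\ell$, the exponents of $1/[r]$ have density zero outside an explicit finite list of congruence classes, and he proved this for $\ell\le 11$. We prove the conjecture for every prime $\ell$. For every odd $\ell$, we determine the $2$-adic square classes on which $1/[r]$ is a polynomial in the theta series; for composite $\ell$ the list may have to be enlarged. We also find all polynomial relations among the series $[r]$. In particular, Monsky's quintic relations generate them if and only if $\ell$ is prime.
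\end{abstract}
\maketitle

\section{Introduction and Statement of Results}
Modulo $2$, Euler's pentagonal number theorem reads
$$q\prod_{n\ge1}(1-q^{24n})\equiv\sum_{n\equiv1\ (6)}q^{n^2},$$
so the parity of the partition function $p(n)$ is recorded by the reciprocal of a theta series. One can ask about the reciprocals of other theta series. Fix an odd integer $\ell=2m+1\ge3$ and put
$$[i]=[i]_\ell:=\sum_{\substack{n\in\Z\\ n\equiv i\ (\ell)}}q^{n^2}\in\F_2[[q]].$$
Then $[0]=1$ and $[-i]=[i]$. Let $S$ be the ring generated by $[1],\dots,[m]$.

Following Monsky \cite{M2}, a negative integer is \emph{$\ell$-exceptional} if it is an exponent of the Laurent series $1/[r]_\ell$ for some $r$ prime to $\ell$. As we shall see, these are the negative integers of the form
\begin{equation}\label{exceptional}
-\rho^2+t\,\ell(\ell-2\rho),\qquad 0<\rho<\ell/2,\quad \gcd(\rho,\ell)=1,\quad t\ge0.
\end{equation}
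A \emph{dyadic class} is a set $2^v(j+8\Z)$ with $j$ odd, or a set $2^v\Z$, where $v\ge0$. We write $p_\cC f$ for the part of a Laurent series $f$ whose exponents lie in $\cC$. Our first result is the following classification.

\begin{theorem}\label{thm:classes}
Let $r$ be prime to $\ell$ and let $\cC$ be a dyadic class. Then $p_\cC(1/[r])$ lies in $S$ if and only if, for every divisor $d>1$ of $\ell$, the class $\cC$ contains no $d$-exceptional integer.
\end{theorem}

The interest of this statement comes from a problem of Cooper, Eichhorn and O'Bryant \cite{CEO}. They conjectured, in different notation, that the exponents of $1/[r]$ have density zero. Monsky studied the reciprocal of the squares in \cite{M1} and the series $1/[r]$ in \cite{M2}. He argued that their conjecture is probably false, but that it should hold on certain congruence classes. Call $2^v(j+8\Z)$, with $j$ odd, a \emph{basic class} for $\ell$ if it contains an $\ell$-exceptional integer. He put forward the following statement.

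\begin{conjecture*}[\cite{M2}]
If $r$ is prime to $\ell$, then the exponents of $1/[r]$ that lie in no basic class for $\ell$ form a set of density zero.
\end{conjecture*}

Monsky proved this for $\ell\le11$, and for $\ell=13,15$ apart from the class $48\bmod128$. His method is to show, one class at a time and with computer algebra, that a projection of $1/[r]$ lies in $S$, and then to apply a theorem of Serre \cite{Serre}. Theorem \ref{thm:classes} carries out the first step for all $\ell$ at once.

\begin{corollary}\label{cor:monsky}
Let $r$ be prime to $\ell$. The number of exponents $n\le X$ of $1/[r]$ that lie in no basic class for any divisor $d>1$ of $\ell$ is $O_\ell(X/(\log X)^\alpha)$ for some $\alpha=\alpha(\ell)>0$. In particular, Monsky's Conjecture is true for every prime $\ell$.
\end{corollary}

The corollary also completes the case $\ell=15$, since the divisors $3$ and $5$ contribute no new basic class. For other composite $\ell$ the divisors can matter. By \eqref{exceptional}, the integer $-2$ is $7$-exceptional, while the only $21$-exceptional integer that is $2\bmod4$ is $-58\equiv6\pmod{16}$. Thus for $\ell=21$ the conjecture includes the class $14\bmod16$, and Theorem \ref{thm:classes} shows that the projection to this class is not in $S$. We expect the conjecture to fail there, but we do not prove this. We prove no positive density statement on any class; the analogous problem for $p(n)$ is open (see \cite{Wang}).

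Our second result describes the ring $S$. Take variables $u_1,\dots,u_m$, and index them by $G=\Z/\ell\Z$ through the conventions $u_0=1$ and $u_{-i}=u_i$. Let $P\subset\F_2[u_1,\dots,u_m]$ be the kernel of $u_i\mapsto[i]$. Monsky \cite{M2} found that $P$ contains the \emph{quintic relations}
$$R_{ij}=u_i^4u_{2j}+u_j^4u_{2i}+u_{2i}u_{2j}+u_{i+j}^2u_{i-j}^2\qquad(1\le j<i\le m).$$
He asked on MathOverflow \cite{MO} whether they generate $P$, and we know of no earlier answer for general $\ell$. Let $N$ be the ideal they generate, and put $v_i=u_{2i}+u_i^4$.

\begin{theorem}\label{thm:relations}
For every odd $\ell\ge3$, the ideal $N$ is radical and
$$P=\{f:\ v_1v_2\cdots v_m\,f\in N\}.$$
We have $P=N$ if and only if $\ell$ is prime.
\end{theorem}

Both theorems come from a study of the scheme defined by $N$. In Section \ref{section2} we find its local structure at the points where all $v_i$ vanish, and this gives Corollary \ref{cor:monsky}. In Section \ref{section3} we study the other points and the components, and we complete the proofs of Theorems \ref{thm:classes} and \ref{thm:relations}. Two devices used there are classical: the passage from bilinear theta relations to a Somos recurrence (see \cite{PS}), and the use of Fourier series to compute cuspidal divisors (see \cite{KL}). The only result about modular forms that we use is Serre's theorem.

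\section{Proof of Corollary \ref{cor:monsky}}\label{section2}
Let $F$ be an algebraic closure of $\F_2$, let $A=F[u_1,\dots,u_m]/(N)$, and let $Z=\operatorname{Spec}A$. With $w_{ij}=u_{i+j}u_{i-j}+u_i^2u_j^2$ we have
\begin{equation}\label{quintic}
R_{ij}=v_iv_j+w_{ij}^2 .
\end{equation}
This vanishes identically when $i=0$, $j=0$ or $i=\pm j$, so $R_{ij}\in N$ for all $i,j\in G$. A \emph{solution} is a family $(u_i)$ in a ring of characteristic $2$, indexed by $G$ or by $\Z$, with $u_0=1$, $u_{-i}=u_i$ and all $R_{ij}=0$. We begin with a supply of solutions.

\begin{lemma}\label{lem:theta}
Let $\Gamma$ be $G$ or $\Z$, and let $B$ be a domain of characteristic $2$. Suppose that $E(i,n)\in q^{n^2}B[[q]]$ for $(i,n)\in\Gamma\times\Z$, that $E(0,0)=1$, and that
\begin{equation}\label{parallelogram}
E(x+y)E(x-y)=E(x)^2E(y)^2\qquad(x,y\in\Gamma\times\Z).
\end{equation}
Then $u_i=\sum_nE(i,n)$ is a solution. Moreover, with $\kappa=\sum_{n>0\text{ odd}}E(0,n)$,
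$$v_i=\sum_{n\text{ odd}}E(2i,n),\qquad u_i^8v_i^2=\kappa\,v_{2i}.$$
\end{lemma}
\begin{proof}
Taking $x=0$ and both signs of $y$ gives $E(-y)=E(y)$. Hence $u_{-i}=u_i$ and $u_0=1$. Taking $x=y$ gives $E(2x)=E(x)^4$. Hence $u_i^4=\sum_{n\text{ even}}E(2i,n)$, which gives the formula for $v_i$.

In the sum $u_{i+j}u_{i-j}=\sum_{n,n'}E(i+j,n)E(i-j,n')$, the terms with $n\equiv n'\pmod2$ add up to $u_i^2u_j^2$ by \eqref{parallelogram}. So $w_{ij}$ is the sum of the other terms, and
$$w_{ij}^2=\sum_{n\not\equiv n'\ (2)}E(2i,n+n')E(2j,n-n')=v_iv_j .$$
In the same way,
$$(u_i^4v_i)^2=\sum_{n\text{ even},\ n'\text{ odd}}E(4i,n+n')E(0,n-n').$$
For each odd value of $n+n'$, the integer $n-n'$ runs over one odd class modulo $4$. So the last sum is $\kappa v_{2i}$.
\end{proof}

Call a point $c=(c_i)\in Z(F)$ \emph{cuspidal} if $v_i(c)=0$ for all $i$.

\begin{lemma}\label{lem:support}
Let $c\in Z(F)$ and $H=\{i\in G:c_i\ne0\}$.
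\begin{enumerate}
\item If $i\in H$ and $v_i(c)=0$, then $c_{ni}=c_i^{n^2}$ for all $n$.
\item The set $H$ is a subgroup, and $v_i(c)=0$ for $i\notin H$.
\item If $c$ is not cuspidal, then $u_i=0$ in the local ring $\cO_{Z,c}$ for all $i\notin H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_i=\sqrt{v_i(c)}$. By \eqref{quintic},
\begin{equation}\label{ranktwo}
c_{i+j}c_{i-j}=c_i^2c_j^2+b_ib_j .
\end{equation}
Part (1) follows by induction, on taking $j=ni$.

Suppose that $c_i=0$ and $b_i\ne0$. Then $c_{2i}=b_i^2\ne0$, and \eqref{ranktwo} with $j=2i$ gives $b_{2i}=0$. By (1), every multiple of $2i$ lies in $H$. This is absurd, since $\ell$ is odd and so $i$ is such a multiple. Hence $c_i=0$ implies $b_i=0$, and then $c_{2i}=0$ and $c_{i+j}c_{i-j}=0$ for all $j$. It follows that doubling permutes $G\setminus H$, and hence $H$, and that $x,y\in H$ implies $(x+y)/2\in H$. This proves (2).

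For (3), choose $j$ with $v_j(c)\ne0$, so that $j\in H$. Let $I\subset\cO_{Z,c}$ be the ideal generated by the $u_i$ with $i\notin H$. For such $i$ we have $w_{ij}\in I^2$, so $u_{2i}=u_i^4+w_{ij}^2/v_j\in I^4$. Thus $I=I^4$, and $I=0$ by Nakayama's lemma.
\end{proof}

Let $c$ be cuspidal, and write $H=dG$ with $\ell=de$. By Lemma \ref{lem:support}, we have $c_{dt}=\gamma^{t^2}$ with $\gamma=c_d$. This has period $e$ in $t$, so $\gamma^{2e}=1$ and hence $\gamma^e=1$. In particular there are finitely many cuspidal points. For $0\le s<d$ and $\beta\in F$ with $\beta^e=1$, define
\begin{equation}\label{branch}
E(i,n)=\begin{cases}\gamma^{t^2}\beta^{tn}q^{n^2}&\text{if }i=sn+dt\text{ in }G\text{ for some }t\in\Z,\\0&\text{otherwise.}\end{cases}
\end{equation}
The pairs $(i,n)$ in the first case form a subgroup of odd index, on which $t\bmod e$ is a well-defined additive function. So \eqref{parallelogram} holds, and Lemma \ref{lem:theta} gives a homomorphism $\varphi_{s,\beta}:A\to F[[q]]$. The constant term of $\varphi_{s,\beta}(u_i)$ is $c_i$. At the origin $c_1=\dots=c_m=0$ we have $d=\ell$, and $s=\pm1$ gives the homomorphism $\varphi_0:u_i\mapsto[i]$.

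The next proposition says that these homomorphisms account for all of $Z$ near $c$.

\begin{proposition}\label{prop:local}
Let $c$ be cuspidal. There are $m$ homomorphisms $\varphi_1,\dots,\varphi_m$ among the $\varphi_{s,\beta}$ which induce an isomorphism
$$\widehat\cO_{Z,c}\ \cong\ \{(f_1,\dots,f_m)\in F[[q]]^m:\ f_1(0)=\dots=f_m(0)\}.$$
\end{proposition}
\begin{proof}
The coefficient of $q$ in $\varphi_{s,\beta}(u_i)$ is $\epsilon(i)+\epsilon(-i)$, where $\epsilon$ is supported on $s+dG$ and $\epsilon(s+dt)=\gamma^{t^2}\beta^t$. Since $e$ is odd, these $\ell$ functions $\epsilon$ form a basis of $F^G$. So the functions $\epsilon(i)+\epsilon(-i)$ span the even functions that vanish at $0$, a space of dimension $m$. We can therefore choose $\varphi_1,\dots,\varphi_m$, and affine coordinates $y_1,\dots,y_m$ centered at $c$, with
$$\varphi_a(y_b)\equiv\delta_{ab}\,q\pmod{q^2}.$$

By \eqref{quintic}, the expansion of $R_{ij}$ at $c$ is
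$$(u_{2i}-c_{2i})(u_{2j}-c_{2j})+(\text{a linear form})^2+(\text{terms of order at least }3).$$
The square of a linear form has no mixed terms. So the $\binom m2$ quadratic parts with $1\le j<i\le m$ are linearly independent. As $\varphi_a(R_{ij})=0$, none of them involves $y_a^2$. Hence they span the same space as the monomials $y_ay_b$ with $a\ne b$.

The associated graded ring of $\cO_{Z,c}$ is thus a quotient of $F[y_1,\dots,y_m]/(y_ay_b:a\ne b)$. The $\varphi_a$ map the latter ring isomorphically onto the associated graded ring of the ring of tuples. So they induce an isomorphism of graded rings, and hence of complete rings.
\end{proof}

We call $\varphi_1,\dots,\varphi_m$ the \emph{branches} at $c$. Let $Y\subset Z$ be an integral curve through $c$. The ring $\widehat\cO_{Y,c}$ is reduced and of pure dimension one. It is therefore the ring of tuples with a common constant term, indexed by those branches that vanish on the ideal of $Y$. We say that these branches \emph{lie on} $Y$. They embed the function field of $Y$ in $F((q))$, and they give exactly the places centered at $c$, with $q$ as a uniformizer.

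Let $C\subset Z$ be defined by the kernel of $\varphi_0$. It is integral, it passes through the origin and it is not a point, so it is a curve by Proposition \ref{prop:local}. Its coordinate ring is $S_F=S\otimes F\subset F[[q]]$.

Write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{lemma}\label{lem:poles}
Let $\varphi=\varphi_{s,\beta}$ belong to a cuspidal point with $d>1$, and suppose that $\varphi(u_r)\ne0$ for some $r$ prime to $\ell$. Then $s$ has an inverse $s'$ modulo $d$, and $\varphi(u_i)$ has order $d^2\|is'/d\|^2$ for every $i$. If $\rho=d\|rs'/d\|$, then the exponents $\le0$ of $1/\varphi(u_r)$ are exactly the negative integers $-\rho^2+td(d-2\rho)$ with $t\ge0$.
\end{lemma}
\begin{proof}
By \eqref{branch}, we have $\varphi(u_i)=\sum_{sn\equiv i\ (d)}\alpha_nq^{n^2}$ with all $\alpha_n\ne0$. The case $i=r$ shows that $s$ is prime to $d$. If $d\mid i$, the constant term is nonzero. Otherwise the squares $n^2$ in the sum are distinct. This gives the order. For $i=r$ we get
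$$\varphi(u_r)=\alpha q^{\rho^2}\left(1+\alpha'q^{d(d-2\rho)}+O(q^{d(d+2\rho)})\right),\qquad\alpha\alpha'\ne0.$$
Since $d(d+2\rho)>\rho^2$, the error term contributes only positive exponents to the reciprocal. The exponent $0$ does not occur, because $\rho$ is prime to $d$.
\end{proof}

Applied to the series $[\rho]_d$, the same computation proves \eqref{exceptional}. So the integers in Lemma \ref{lem:poles} are $d$-exceptional.

\begin{lemma}\label{lem:projection}
For each $f\in A$ and each dyadic class $\cC$, there is $f_\cC\in A$ such that $\varphi(f_\cC)=p_\cC\,\varphi(f)$ for all the homomorphisms $\varphi=\varphi_{s,\beta}$, at all cuspidal points.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:theta}, the exponents of $\varphi(v_i)$ are odd squares. In the identity
$$u_i=v_{i/2}+v_{i/4}^4+u_{i/4}^{16},$$
the images of the three terms therefore have exponents $1$, $4$ and $0$ modulo $8$, respectively. Expanding $f$ in these terms proves the lemma for the classes $j+8\Z$.

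Next, the elements $f_0^2+\sum_iv_if_i^2$, with all $f_i\in A$, form a subring of $A$, because $v_iv_j=w_{ij}^2$. This subring contains $F$ and each $u_i=u_{i/2}^4+v_{i/2}$, so it is all of $A$. If $f$ is written in this form, then $p_{2\Z}\varphi(f)=\varphi(f_0)^2$. By induction there is $f'\in A$, independent of $\varphi$, with $p_{2^v\Z}\varphi(f)=\varphi(f')^{2^v}$. Finally,
$$p_{2^v(j+8\Z)}\varphi(f)=\left(p_{j+8\Z}\varphi(f')\right)^{2^v}.\qedhere$$
\end{proof}

Fix $r$ prime to $\ell$ and a dyadic class $\cC$, of modulus $T$. Let $h=(u_r^{T-1})_\cC$. Since $T$ is a power of $2$, the series $\varphi(u_r)^T$ is a series in $q^T$. So whenever $\varphi(u_r)\ne0$,
\begin{equation}\label{key}
p_\cC\left(1/\varphi(u_r)\right)=\varphi(h)/\varphi(u_r)^T .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:classes}]
Suppose that $\cC$ contains no $d$-exceptional integer for any divisor $d>1$ of $\ell$. We show that $u_r^T$ divides $h$ in $\cO_{C,c}$ for every $c\in C(F)$. This is clear if $c_r\ne0$.

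Suppose that $c_r=0$. Since $u_r$ is not zero on $C$, Lemma \ref{lem:support}(3) shows that $c$ is cuspidal, and it has $d>1$. Every branch $\varphi$ at $c$ that lies on $C$ has $\varphi(u_r)\ne0$. By Lemma \ref{lem:poles} and our hypothesis, the series \eqref{key} lies in $qF[[q]]$ for each of these branches. These series have a common constant term, so together they define an element of $\widehat\cO_{C,c}$. Thus $u_r^T$ divides $h$ in the completion, and hence in $\cO_{C,c}$ by faithful flatness.

It follows that $u_r^T$ divides $h$ in $S_F$. By \eqref{key} for $\varphi_0$, we get $p_\cC(1/[r])\in S_F$. This series has coefficients in $\F_2$. Applying to its coefficients an $\F_2$-linear map $F\to\F_2$ that fixes $1$, we see that it lies in $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monsky}]
Serre's theorem \cite[\S\S4--5]{Serre} states that a holomorphic modular form of positive integral weight on $\Gamma_1(M)$, with integer coefficients, has $O(X/(\log X)^\alpha)$ odd coefficients up to $X$, for some $\alpha>0$. As in \cite{M2}, the series $[i]$ is the reduction of the weight one form
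$$\sum_{n\equiv i\ (\ell)}q^{n^2}\cdot\sum_{n\in\Z}q^{n^2}.$$
So the bound holds for each monomial in the $[i]$, and hence for each element of $S$.

Choose $V$ so that $2^V$ divides no $d$-exceptional integer with $d\mid\ell$. Then $\Z$ is the disjoint union of $2^V\Z$ and the classes $2^v(j+8\Z)$ with $v<V$ and $j$ odd. Each of these is either basic for a divisor of $\ell$, or satisfies the condition of Theorem \ref{thm:classes}. In the second case the projection of $1/[r]$ lies in $S$, and the bound follows.
\end{proof}

\section{Proof of Theorems \ref{thm:classes} and \ref{thm:relations}}\label{section3}
It remains to show that $Z$ has no unexpected points, and to decide which branches lie on $C$.

\subsection{The non-cuspidal points.}
\begin{proposition}\label{prop:smooth}
At each non-cuspidal point, $Z$ is smooth of dimension one. The ring $A$ is reduced, and in it
\begin{equation}\label{duplication}
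u_i^8v_i^2\,v_{2j}=u_j^8v_j^2\,v_{2i}\qquad(i,j\in G).
\end{equation}
\end{proposition}

We use the solution indexed by $\Z$ that Lemma \ref{lem:theta} attaches to $E(i,n)=\lambda^{i^2}z^{in}q^{n^2}$, namely
$$U_i=\lambda^{i^2}\sum_{n\in\Z}z^{in}q^{n^2}\in F[\lambda,z,z^{-1}][[q]].$$

\begin{lemma}\label{lem:independent}
The series $U_1,U_2,U_3$ are algebraically independent over $F$.
\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By \eqref{quintic},
\begin{equation}\label{differential}
dR_{ij}=v_j\,du_{2i}+v_i\,du_{2j}.
\end{equation}
So if $v_j(c)\ne0$, the cotangent space at $c$ is spanned by $du_{2j}$. To prove smoothness, it is enough to show that $\dim\cO_{Z,c}\ge1$.

When the $u_i$ with $i\notin H$ are set equal to zero, every $R_{ij}$ with an index outside $H$ vanishes. By Lemma \ref{lem:support}(3), we may therefore replace $G$ by $H$ and assume that all $c_i\ne0$. Then $v_1(c)\ne0$, since otherwise Lemma \ref{lem:support}(1) would make $c$ cuspidal.

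Any solution in a domain satisfies $w_{n,2}v_1=w_{n,1}w_{2,1}$, because both sides have square $v_nv_2v_1^2$. Written out, this is the recurrence
\begin{equation}\label{somos}
v_1\,u_{n+2}u_{n-2}=w_{2,1}\,u_{n+1}u_{n-1}+(v_1u_2^2+w_{2,1}u_1^2)\,u_n^2 .
\end{equation}
Its coefficients are polynomials in $u_1,u_2,u_3$. Let $\cO$ be the local ring of the polynomial ring $F[U_1,U_2,U_3]$ at $(c_1,c_2,c_3)$. Both $(U_n)$ and $(c_n)$ satisfy \eqref{somos}, and $v_1(c)c_{n-2}\ne0$. By induction, every $U_n$ is a unit of $\cO$ with value $c_n$.

Let $J\subset\cO$ be generated by $U_{m+1}-U_m$ and $U_{m+2}-U_{m-1}$. It is a proper ideal, since $c_{\ell-n}=c_n$. The sequences $U_n$ and $U_{\ell-n}$ satisfy the same recurrence, and they agree modulo $J$ for the four values $m-1\le n\le m+2$. So they agree modulo $J$ for all $n$. As $U_{-n}=U_n$, the sequence $U_n\bmod J$ has period $\ell$. It therefore defines a surjection $\cO_{Z,c}\to\cO/J$. Krull's height theorem gives $\dim\cO/J\ge3-2=1$, as required.

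Together with Proposition \ref{prop:local}, this shows that $A$ is reduced. So \eqref{duplication} can be checked at the points of $Z(F)$. Both sides vanish if $c$ is cuspidal, or if $i$ or $j$ is outside $H$. In the remaining case, the identity holds for $(U_n)$ by Lemma \ref{lem:theta}, and hence for its values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:independent}]
Put $y=z+z^{-1}$. Then $z^2+z^{-2}=y^2$ and $z^3+z^{-3}=y^3+y$, so
$$U_2/U_1^4-1=y^2q+O(q^2),\qquad U_3/U_1^9-1=y^3q+O(q^2).$$
The lowest homogeneous part of a polynomial relation between these two series would vanish at $(y^2,y^3)$, which is impossible. Neither series involves $\lambda$, while $U_1$ is $\lambda$ times a nonzero series free of $\lambda$. The lemma follows.
\end{proof}

\subsection{A count of branches.}
By Propositions \ref{prop:local} and \ref{prop:smooth}, every irreducible component of $Z$ is a curve. Call a component \emph{primitive} if none of $v_1,\dots,v_m$ vanishes identically on it. The curve $C$ is primitive, since $\varphi_0(v_i)=\sum_{n\text{ odd},\,n\equiv2i\ (\ell)}q^{n^2}\ne0$ for $i\ne0$.

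No $u_i$ vanishes identically on a primitive component, by Lemma \ref{lem:support}(2). So Lemma \ref{lem:poles} applies to each branch on it with $d>1$. We say that such a branch has \emph{type} $\pm a$, where $a\in G\setminus\{0\}$ is defined by $a/\ell\equiv s'/d\pmod1$. Then $u_i$ has order $d^2\|ai/\ell\|^2$ along the branch.

\begin{proposition}\label{prop:types}
The curve $C$ is the only primitive component of $Z$, and branches of every type lie on it.
\end{proposition}

We start with the poles of the $u_i$.

\begin{lemma}\label{lem:infinity}
On the smooth projective model of a primitive component, the functions $u_i$ with $i\ne0$ all have the same divisor of poles.
\end{lemma}
\begin{proof}
By \eqref{duplication}, the function $\kappa=u_i^8v_i^2/v_{2i}$ does not depend on $i\ne0$. Since doubling permutes the nonzero indices,
$$\prod_{i\ne0}u_i^8v_i=\kappa^{\ell-1}.$$
Consider a place at which $M=\max_i|u_i|>1$. Then $|v_i|\le M^4$ for all $i$, with equality when $|u_i|=M$. Taking $i$ with $|u_i|=M$ gives $|\kappa|\ge M^{16}/M^4=M^{12}$. Each factor of the product has absolute value at most $M^{12}$, so each has absolute value exactly $M^{12}$. Hence $|u_i|=M$ for all $i\ne0$.
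\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:types}]
Let $Y$ be a primitive component, and let $D$ be the degree of the divisor in Lemma \ref{lem:infinity}. Since $Y$ is affine, $D>0$. For $i\ne0$, the function $u_i$ has a pole at every place not centered on $Y$. By Lemma \ref{lem:support}(3), its zeros are centered at cuspidal points, and these have $d>1$.

Let $W_a=W_{-a}$ be half the sum of $d^2$ over the branches of type $\pm a$ on $Y$. Counting the zeros of $u_i$ gives
\begin{equation}\label{count}
\sum_{a\ne0}W_a\,\|ai/\ell\|^2=D\,(1-\mathbf 1_{i=0})\qquad(i\in G).
\end{equation}
We solve these equations for the $W_a$. The Fourier series of $\|x\|^2$ is
$$\|x\|^2=\frac1{\pi^2}\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2}(1-\cos2\pi nx).$$
Let $\nu$ be the Dirichlet inverse of $(-1)^{n+1}$. It is multiplicative, it agrees with the M\"obius function on odd integers, and $\nu(2^k)=2^{k-1}$ for $k\ge1$. The series $\sum\nu(n)n^{-2}$ converges absolutely, so
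$$1-\cos2\pi x=\pi^2\sum_{n\ge1}\frac{\nu(n)}{n^2}\|nx\|^2 .$$
Combining this with \eqref{count}, we obtain
$$\sum_{a\ne0}W_a\left(1-\cos\frac{2\pi ai}{\ell}\right)=\pi^2D\sum_{n\ge1}\frac{\nu(n)}{n^2}\,(1-\mathbf 1_{ni=0}).$$
If $g=\gcd(n,\ell)$, then $\mathbf 1_{ni=0}=(g/\ell)\sum_{a\in gG}\cos(2\pi ai/\ell)$. Comparing Fourier coefficients on $G$, we find for $a\ne0$ that
$$W_a=\frac{\pi^2D}{\ell}\sum_{\substack{n\ge1\\ \gcd(n,\ell)\mid a}}\frac{\nu(n)\gcd(n,\ell)}{n^2}
=\frac{3\pi^2D}{2\ell}\prod_{p\nmid2\ell}\left(1-\frac1{p^2}\right)\prod_{p\mid\gcd(a,\ell)}\left(1-\frac1p\right).$$
This is positive, so branches of every type lie on $Y$. A branch of type $\pm1$ has $d=\ell$ and $s\equiv\pm1$, so it is $\varphi_0$. Hence $Y=C$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:classes}]
Suppose that $\cC$ contains a negative integer $-\rho^2+td(d-2\rho)$, where $d>1$ divides $\ell$, $0<\rho<d/2$, $\gcd(\rho,d)=1$ and $t\ge0$. By Proposition \ref{prop:types}, some branch $\varphi$ on $C$ has this value of $d$ and has $rs'\equiv\pm\rho\pmod d$. By Lemma \ref{lem:poles}, the series $p_\cC(1/\varphi(u_r))$ has a pole.

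If $p_\cC(1/[r])$ were in $S$, then \eqref{key} for $\varphi_0$ would show that $u_r^T$ divides $h$ on $C$. Then \eqref{key} for $\varphi$ would have no pole, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
The assertions can be checked after extending scalars to $F$, and then $P$ becomes the ideal of $C$. The ideal $N$ is radical by Proposition \ref{prop:smooth}. So $\{f:v_1\cdots v_mf\in N\}$ is the intersection of the ideals of the primitive components. By Proposition \ref{prop:types}, it equals $P$.

Let $\ell$ be prime. Each component contains a non-cuspidal point $c$, and at this point $H=G$. Every $i\ne0$ generates $G$, so Lemma \ref{lem:support}(1) gives $v_i(c)\ne0$. Thus every component is primitive, and $P=N$.

If $\ell$ has a divisor $d$ with $1<d<\ell$, then $u_i=[i]_d$ is a nonconstant solution indexed by $G$, and it has $v_d=0$. It defines a component that is not primitive, so $P\ne N$.
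\end{proof}

We end by reading off the geometry of the curve at prime level. The genus, which is also asked for in \cite{MO}, is the expected one, namely that of the modular curve $X(\ell)$.

\begin{corollary}
Let $\ell$ be prime. Then $\operatorname{Spec}S_F$ is smooth outside $\ell+1$ points, and at each of these it is formally isomorphic to the union of the coordinate axes in $m$-space. Its geometric genus is $1+(\ell^2-1)(\ell-6)/24$.
\end{corollary}
\begin{proof}
We have $C=Z$. The cuspidal points are the origin and the $\ell$ points $(\gamma^{i^2})$ with $\gamma^\ell=1$. So the first assertion follows from Propositions \ref{prop:local} and \ref{prop:smooth}.

By \eqref{differential}, the differential $\omega=du_{2j}/v_j$ does not depend on $j\ne0$. It has order zero at each non-cuspidal point. On each of the $m(\ell+1)$ branches it equals $dq/q$, by Lemma \ref{lem:theta}.

At a place not centered on $C$, put $x=1/u_{2j}$ and $z_i=xu_i$. The $z_i$ with $i\ne0$ are units there, by Lemma \ref{lem:infinity}. For $i\ne0,\pm j$, the relation $R_{ij}=0$ becomes
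$$z_i^4+z_j^4z_{2i}+x^3z_{2i}+x\,z_{i+j}^2z_{i-j}^2=0.$$
So $dx$ spans the cotangent space of the projective closure of $C$ at the center of the place, and $x$ is a uniformizer. Hence all $u_i$ with $i\neq0$ have simple poles, and $\omega$ has a double zero.

The number of these places is the number of zeros of $u_1$, which is $\sum_{a=1}^ma^2=\ell(\ell^2-1)/24$. Therefore
$$\deg\omega=\frac{\ell(\ell^2-1)}{12}-\frac{\ell^2-1}2=\frac{(\ell^2-1)(\ell-6)}{12},$$
which gives the genus.
\end{proof}

\end{document}
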